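\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{parskip}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
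\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title{Dimensions of representation varieties for groups satisfying a law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the relatively free group of rank $r$ in any proper variety of groups. We determine the dimension of $\Hom(\Gamma,\GL_n(\C))$ up to an error $O(n^2+rn)$. The main term is $r$ times a Tur\'an number, and it depends only on the position of the laws in the lower central series. For free nilpotent groups of class $c$ and large rank, we compute the dimension exactly for all $n\geq 2c+2$, and we find all components of maximal dimension. As far as we know, formulas of this kind were previously available only for free abelian groups. We also show that the exact formula fails for the Heisenberg group.
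\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The $n$-dimensional representations of a finitely generated group $\Gamma$ form an affine variety $\Hom(\Gamma,\GL_n)$, and the first invariant of this variety is its dimension. For surface groups and Fuchsian groups, which have few relations, the dimension is known \cite{RBC96, LS05}. A group defined by a \emph{law}, such as a free abelian, free nilpotent or free solvable group, usually has far more relations than generators, and counting equations gives no information. The goal of this paper is to compute the dimension for groups of this second kind.

The case that has been studied is $\Gamma=\Z^r$, that is, the case of commuting matrices. Commuting pairs form an irreducible variety of dimension $n^2+n$ \cite{MT55, Ger61}. For $r\geq3$ and large $n$ the variety of commuting $r$-tuples is reducible \cite{Gur92}, and a list of its components is available only for small $n$, see \cite{JS22}. Nevertheless, building on \cite{NS14}, Levy, Ngo and \v Sivic \cite{LNS22} identified the largest components when $r$ is large. They proved that commuting $r$-tuples of nilpotent matrices form a variety of dimension
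\begin{equation}\label{eq:LNS}
(r+1)\lfloor n^2/4\rfloor \qquad\text{for } r\geq7,\ n\geq4\ ,
\end{equation}
and they deduced the dimension of the variety of all commuting $r$-tuples in this range.

For a fixed $n$ and $r\to\infty$, the leading term of \eqref{eq:LNS} is explained by Schur's theorem on commutative algebras of matrices \cite{Sch05}. The difficulty is to obtain a range of $r$ that does not depend on $n$. The same uniformity is the main point of the results below.

\subsection*{Dimension formulas beyond abelian groups}

One may ask what replaces \eqref{eq:LNS} when commutativity is replaced by another law. For free nilpotent groups, the spaces $\Hom(\Gamma,G)$ are the building blocks of the filtration of $BG$ introduced by Adem, Cohen and Torres Giese \cite{ACT12}. Their topology was studied in \cite{Ber15, BS16}, and the irreducible representations of nilpotent groups were described by Lubotzky and Magid \cite{LM85}. The growth in $n$ of the dimension of character varieties is the subject of \cite{Rap15}. These works are governed by semisimple representations. As we shall see, the largest components of $\Hom(\Gamma,\GL_n)$ can consist entirely of representations with scalar semisimplification, so a different method is needed. We are not aware of an earlier treatment of the dimension problem for non-abelian laws.

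\subsection*{Laws and Tur\'an numbers}

We work over $\C$. Let $\cV$ be a proper variety of groups, that is, the class of all groups satisfying a given set of laws, not all of them trivial. Write $F_r(\cV)$ for its free group of rank $r$. Let $F=\gamma_1F\supseteq\gamma_2F\supseteq\cdots$ be the lower central series of the free group of countable rank. The \emph{depth} of $\cV$ is the largest $k$ such that every law of $\cV$ lies in $\gamma_kF$. It is finite because $F$ is residually nilpotent.

For a sequence $h=(h_1,\ldots,h_k)$ of non-negative integers, set
\[
e(h)\coloneqq\sum_{i<j}h_ih_j\ ,\qquad t_k(n)\coloneqq\max\{e(h): h_1+\cdots+h_k=n\}\ .
\]
The maximum is attained precisely when $h$ is \emph{balanced}, meaning that its entries differ by at most one. By Tur\'an's theorem \cite{Tur41}, $t_k(n)$ is the largest number of edges in a graph on $n$ vertices with no complete subgraph on $k+1$ vertices.

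Our first main result applies to every law.

\begin{maintheorem}\label{thm:A}
Let $\cV$ be a proper variety of groups of depth $k$. Then for all $r,n\geq1$ we have
\[
r\,t_k(n)\ \leq\ \dim\Hom\big(F_r(\cV),\GL_n\big)\ \leq\ r\,t_k(n)+rn+2kn^2\ .
\]
\end{maintheorem}

This gives an analogue of the Erd\H os--Stone theorem \cite{ES46}, in which $k+1$ plays the role of the chromatic number.

\begin{maincorollary}\label{cor:B}
As $r$ and $n$ tend to infinity, at arbitrary relative rates,
\[
\frac{\dim\Hom(F_r(\cV),\GL_n)}{rn^2}\ \longrightarrow\ \frac12\Big(1-\frac1k\Big)\ .
\]
For example, the limit is $\frac12(1-2^{-d})$ for free solvable groups of derived length $d$.
\end{maincorollary}

We next consider the free nilpotent group $N_{r,c}$ of rank $r$ and class $c$, for which $k=c+1$. Here we remove the error term. For a sequence $h$ of length $c+1$ and sum $n$, let $X_h\subseteq\Hom(N_{r,c},\GL_n)$ be the set of representations which preserve a flag with successive quotients of dimensions $h_1,\ldots,h_{c+1}$, and which act on all these quotients through a single scalar character.

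\begin{maintheorem}\label{thm:C}
For every $c\geq1$ there is an integer $r_0(c)$ such that, for all $r\geq r_0(c)$ and all $n\geq2c+2$,
\[
\dim\Hom(N_{r,c},\GL_n)=(r+1)\,t_{c+1}(n)+r\ .
\]
The irreducible components of this dimension are the varieties $X_h$ with $h$ balanced. Their number is $\binom{c+1}{\sigma}$, where $\sigma$ is the remainder of $n$ modulo $c+1$.
\end{maintheorem}

The case $c=1$ is due to Levy, Ngo and \v Sivic \cite{LNS22}, with an explicit range of $r$. We have not made $r_0(c)$ explicit, and we do not determine the exact dimension for small $r$. Some restriction on $r$ is necessary: for the Heisenberg group $N_{2,2}$ the formula would give at most $n^2+2$, whereas the dimension is at least $\frac{27}{26}n^2+2$ when $26$ divides $n$ (Proposition \ref{prop:heisenberg}).

The proofs combine several known ideas. We count parameters one matrix at a time, as in Cartan's test for involutivity \cite{BCGGG91}. Each step is estimated by a linear version of Erd\H os's degree majorization proof of Tur\'an's theorem \cite{Erd70}, see also \cite{Fur15}. To pass from the asymptotic formula to the exact one we follow the pattern of Simonovits's stability method \cite{Sim68}. We first show that a large component is close to the expected one, and then that any remaining deviation lowers the dimension.

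\subsection*{Structure of the paper}
In Section \ref{sec:counting} we bound the dimension of varieties of nilpotent tuples satisfying a polynomial identity. Section \ref{sec:laws} reduces group laws to such identities and contains the proofs of Theorem \ref{thm:A} and Corollary \ref{cor:B}. In Section \ref{sec:exact} we find the largest families of nilpotent tuples generating a Lie algebra of class at most $c$, and in Section \ref{sec:groups} we deduce Theorem \ref{thm:C}. Section \ref{sec:complements} treats the Heisenberg group and gives some complements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nilpotent Tuples under a Polynomial Identity}\label{sec:counting}

This section contains the counting arguments on which the paper rests. We write $M=\C^n$ and $[i]=\{1,\ldots,i\}$. Two standard facts about dimension will be used throughout. The source of a constructible map has dimension at most that of the image plus the largest dimension of a fiber. And if an irreducible complex variety is covered by countably many constructible subsets, then one of them is dense.

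A tuple $x=(x_1,\ldots,x_r)\in\End(M)^r$ is \emph{nilpotent} if all words of length $n$ in the $x_a$ vanish. Equivalently, there is a complete flag $0=M_0\subset\cdots\subset M_n=M$ with $x_aM_l\subseteq M_{l-1}$ for all $a$ and $l$. We then say that the $x_a$ \emph{lower} the flag, and we use the same term for partial flags.

\subsection{Tuples lowering a flag}

If $h$ has length $k$ and sum $n$, then
\begin{equation}\label{eq:variance}
e(h)=\frac{k-1}{2k}\,n^2-\frac12\sum_{j=1}^k\Big(h_j-\frac nk\Big)^2\ ,\qquad\text{so that}\qquad
0\leq\frac{k-1}{2k}\,n^2-t_k(n)\leq\frac k8\ .
\end{equation}
A \emph{flag of type $h$} is a chain $0=F_0\subseteq\cdots\subseteq F_k=M$ with $\dim F_j/F_{j-1}=h_j$. Such flags form a projective variety of dimension $e(h)$, and the endomorphisms lowering one of them form a vector space of dimension $e(h)$. Let $Y_h\subseteq\End(M)^r$ be the set of tuples which lower some flag of type $h$.

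\begin{lemma}\label{lem:Yh}
The set $Y_h$ is closed and irreducible, of dimension at most $(r+1)e(h)$. If $r\geq2$, $n\geq k$ and $h$ is balanced, then $\dim Y_h=(r+1)t_k(n)$, and distinct balanced sequences give distinct varieties.
\end{lemma}

\begin{proof}
The pairs consisting of a flag of type $h$ and a tuple lowering it form a vector bundle of rank $re(h)$ over the flag variety. This bundle maps properly to $\End(M)^r$ with image $Y_h$, which gives the first assertion.

Under the additional hypotheses we have $h_{j+1}\leq h_j+1\leq rh_j$. Hence, for a general tuple lowering $F_\bullet$, all the induced maps $F_{j+1}/F_j\to(F_j/F_{j-1})^r$ are injective. In that case $F_j$ is the set of vectors killed by all words of length $j$. So a general point of $Y_h$ determines its flag, and in particular it determines $h$.
\end{proof}

\subsection{Two counting lemmas}

Let $V_\bullet$ be a complete flag in a vector space $V$. We call $l$ a \emph{jump} of a subspace $K\subseteq V$ if $K$ contains a vector of $V_l\setminus V_{l-1}$. The subspace $K$ has exactly $\dim K$ jumps.

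\begin{lemma}\label{lem:flag}
Let $L\subseteq\Hom(V,W)$ be a linear subspace. For $v\in V_l\setminus V_{l-1}$, the space
\[
D_l\coloneqq\{yv: y\in L,\ yV_{l-1}=0\}\subseteq W
\]
does not depend on the choice of $v$, and $\dim L=\sum_l\dim D_l$.
\end{lemma}

\begin{proof}
The class of $v$ in $V_l/V_{l-1}$ is unique up to a scalar. If $L_l=\{y\in L: yV_l=0\}$, then evaluation at $v$ identifies $L_{l-1}/L_l$ with $D_l$.
\end{proof}

\begin{lemma}\label{lem:majorization}
Let $\kappa_0,\ldots,\kappa_k$ be integers between $0$ and $n$, with $\kappa_0=0$ and $\kappa_k=n$. Let $d_1,\ldots,d_n$ be real numbers such that, for each $j\in[k]$, at least $\kappa_j$ of them are at most $\kappa_{j-1}$. Then $\sum_ld_l\leq t_k(n)$.
\end{lemma}

\begin{proof}
The hypothesis is preserved if each $\kappa_j$ is replaced by $\max(\kappa_0,\ldots,\kappa_j)$, so we may assume that the $\kappa_j$ are non-decreasing. Arrange the $d_l$ in non-decreasing order. Then $d_l\leq\kappa_{j-1}$ for $l\leq\kappa_j$, and therefore
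\[
\sum_ld_l\leq\sum_{j=1}^k(\kappa_j-\kappa_{j-1})\kappa_{j-1}=e(\kappa_1-\kappa_0,\ldots,\kappa_k-\kappa_{k-1})\leq t_k(n)\ .\qedhere
\]
\end{proof}

\subsection{The upper bound}

Let $f$ be a non-zero multilinear polynomial in non-commuting variables $T_1,\ldots,T_k$. We denote by $\cN^f_r(n)\subseteq\End(M)^r$ the variety of nilpotent tuples such that
\[
f(x_{a_1},\ldots,x_{a_k})=0\qquad\text{for all }a_1,\ldots,a_k\in[r]\ .
\]
It contains $Y_h$ for every $h$ of length $k$ and sum $n$.

\begin{theorem}\label{thm:identity}
For all $r,n\geq1$ we have $\dim\cN_r^f(n)\leq r\,t_k(n)+2(k-1)n^2$.
\end{theorem}

\begin{proof}
After renumbering the variables and rescaling, we may assume that $T_1\cdots T_k$ occurs in $f$ with coefficient $1$. Put $f_k=f$, and define multilinear polynomials $f_j(T_1,\ldots,T_j)$ by descending induction through
\begin{equation}\label{eq:fox}
f_j=f_{j-1}T_j+(\text{monomials not ending in }T_j)\ .
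\end{equation}
Then $f_0=1$. For $x\in\cN_r^f(n)$ and $0\leq i\leq r$, let $K^i_j$ be the common kernel of the operators $f_j(x_{a_1},\ldots,x_{a_j})$ with $a_1,\ldots,a_j\in[i]$. It depends only on $x_1,\ldots,x_i$, and
\[
K_0^i=0\ ,\qquad K_k^i=M\ ,\qquad K_j^{i+1}\subseteq K_j^i\ .
\]
It suffices to bound the dimension of the constructible set $Z$ on which the numbers $\kappa^i_j=\dim K^i_j$ take prescribed values. Set
\[
\delta_i\coloneqq\sum_{j=1}^{k-1}(\kappa_j^i-\kappa_j^{i+1})\ ,\qquad\text{so that}\qquad\sum_{i=0}^{r-1}\delta_i\leq(k-1)n\ .
\]
Fix $0\leq i<r$ and $x_1,\ldots,x_i$, and let $P$ be the set of all $y$ such that $(x_1,\ldots,x_i,y)$ extends to a point of $Z$. We claim that $\dim P\leq t_k(n)+2n\delta_i$. The theorem follows by summing over $i$.

Each $y\in P$ determines subspaces $K_j^{i+1}$ of the fixed spaces $K_j^i$. These vary in a product of Grassmannians of dimension at most $n\delta_i$. Once they are fixed, $y$ lies in the vector space
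\[
L=\big\{y\in\End(M): f_j(x_{a_1},\ldots,x_{a_{j-1}},y)K_j^{i+1}=0\text{ for all }j\in[k],\ a_1,\ldots,a_{j-1}\in[i]\big\}\ .
\]
Apply Lemma \ref{lem:flag} to $L$ and to a complete flag $M_\bullet$ lowered by $x_1,\ldots,x_i$. Let $l$ be a jump of $K_j^{i+1}$, choose $v\in K_j^{i+1}$ in $M_l\setminus M_{l-1}$, and let $y\in L$ vanish on $M_{l-1}$. When a monomial of $f_j(x_{a_1},\ldots,x_{a_{j-1}},y)$ not ending in $y$ acts on $v$, the factor $y$ is applied to a vector of $M_{l-1}$. Such monomials therefore kill $v$, and \eqref{eq:fox} gives $f_{j-1}(x_{a_1},\ldots,x_{a_{j-1}})yv=0$. Thus $D_l\subseteq K_{j-1}^i$, and
\[
\dim D_l-\delta_i\leq\kappa_{j-1}^{i+1}
\]
for each of the $\kappa_j^{i+1}$ jumps of $K_j^{i+1}$. Lemma \ref{lem:majorization}, with $d_l=\dim D_l-\delta_i$, yields $\dim L\leq t_k(n)+n\delta_i$. This proves the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
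\section{Group laws and the asymptotic formula}\label{sec:laws}

We now prove Theorem \ref{thm:A}. The point is that a representation satisfying a law splits into a reductive part, which has few parameters, and a unipotent part, to which Theorem \ref{thm:identity} applies.

\begin{lemma}\label{lem:closure}
Let $w\in\gamma_kF\setminus\gamma_{k+1}F$. There is a non-zero multilinear polynomial $f$ of degree $k$ with the following property. If a subgroup of $\GL_n$ satisfies the law $w$, then its Zariski closure is a semidirect product $H=R\ltimes U$ of closed subgroups, where the identity component $R^0$ is a torus, $U$ is unipotent, and $f$ vanishes identically on $\Lie(U)\subseteq\End(M)$.
\end{lemma}

\begin{proof}
Laws pass to Zariski closures, so $H$ satisfies $w$. By Mostow's theorem \cite{Mos56}, a complex linear algebraic group is the semidirect product of a reductive subgroup $R$ and its unipotent radical $U$. If $R^0$ were not a torus, it would contain $\SL_2$ or $\PGL_2$, and hence a non-abelian free group. This is excluded by the law.

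Suppose that $w$ involves $m$ letters. By the theorem of Magnus and Witt \cite[Chapter 5]{MKS66}, the assumption on $w$ means that
\[
w(e^{T_1},\ldots,e^{T_m})=1+g(T_1,\ldots,T_m)+(\text{terms of degree}>k)
\]
in the ring of non-commutative power series, with $g$ non-zero and homogeneous of degree $k$. For $y_1,\ldots,y_m\in\Lie(U)$ we have $w(e^{sy_1},\ldots,e^{sy_m})=1$ for all $s\in\C$. Taking the coefficient of $s^k$ gives $g(y_1,\ldots,y_m)=0$. Since $\Lie(U)$ is a vector space, we may take for $f$ the full polarization of any non-zero multihomogeneous component of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We identify a representation of $F_r(\cV)$ with the tuple $(g_1,\ldots,g_r)$ of images of the free generators.

Fix a flag of balanced type $h$, of length $k$. The matrices $1+y$, with $y$ lowering this flag, form a group of dimension $t_k(n)$ and of nilpotency class less than $k$. This group satisfies every word of $\gamma_kF$, so it belongs to $\cV$. Every $r$-tuple of its elements thus defines a representation, which gives the lower bound.

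For the upper bound, choose a law $w\in\gamma_kF\setminus\gamma_{k+1}F$ of $\cV$, and let $f$ be as in Lemma \ref{lem:closure}. By that lemma, every representation can be written as
\[
g_a=u_a\exp(x_a)\ ,\qquad u_a\in R\ ,\qquad x\in\cN_r^f(n)\ ,
\]
where $R\subseteq\GL_n$ is a reductive subgroup of dimension at most $n$. There are only countably many conjugacy classes of such $R$. Indeed, $R$ is conjugate to the Zariski closure of a closed subgroup of $\mathrm U(n)$, and a compact Lie group has countably many conjugacy classes of closed subgroups \cite[\S1.7]{Pal60}. Hence $\Hom(F_r(\cV),\GL_n)$ is covered by the images of countably many morphisms
\[
\GL_n\times R^r\times\cN_r^f(n)\longrightarrow\GL_n^r\ ,\qquad(g,u,x)\longmapsto\big(gu_ag^{-1}\exp(x_a)\big)_{a\in[r]}\ .
\]
By Theorem \ref{thm:identity}, each source has dimension at most $n^2+rn+r\,t_k(n)+2(k-1)n^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
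The limit follows from Theorem \ref{thm:A} and \eqref{eq:variance}. The $d$-th derived subgroup of $F$ lies in $\gamma_{2^d}F$. It does not lie in $\gamma_{2^d+1}F$, because the group of unitriangular matrices of size $2^d+1$ has class $2^d$ and derived length $d+1$. So the variety of solvable groups of derived length at most $d$ has depth $2^d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nilpotent tuples of bounded class}\label{sec:exact}

From now on we fix $c\geq1$ and put $k=c+1$. We write $\cN_{r,c}(n)$ for $\cN_r^f(n)$ when
\[
f=[T_1,[T_2,\ldots,[T_c,T_{c+1}]\ldots]]\ .
\]
This is the variety of nilpotent tuples that generate a Lie algebra of class at most $c$. The section is devoted to the following result.

\begin{theorem}\label{thm:lie}
There is an integer $r_1(c)$ such that, for all $r\geq r_1(c)$ and $n\geq2k$,
\[
\dim\cN_{r,c}(n)=(r+1)\,t_k(n)\ .
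\]
The irreducible components of this dimension are the $Y_h$ with $h$ balanced of length $k$.
\end{theorem}

We assume $r\geq k$ throughout the section, and abbreviate $t=t_k(n)$.

\subsection{Invariants of a component}

Let $Z$ be an irreducible component of $\cN_{r,c}(n)$. For $x\in Z$, let $S_j$ be the space of vectors killed by all words of length $j$, and put $S=S_c$ and $Q=M/S$. For $I\subseteq[r]$ define
\begin{align*}
E_I&\coloneqq S+\sum_{a\in I}x_aM\ ,\qquad E\coloneqq E_{[r]}\ ,\\
K_I&\coloneqq\{v\in E: x_{a_1}\cdots x_{a_c}v=0\text{ for all }a_1,\ldots,a_c\in I\}\ .
\end{align*}
Thus $S=K_{[r]}\subseteq K_I\subseteq E$.

The connected group $\GL_r$ acts on $\cN_{r,c}(n)$ by linear substitutions, so it preserves $Z$. In particular, $Z$ is stable under permutations of the $x_a$. Choose a dense open subset $Z^\circ\subseteq Z$, stable under permutations, on which the dimensions of all the above spaces and the Jordan types of all the $x_a|_S$ are constant. On $Z^\circ$, these Jordan types do not depend on $a$, and the dimensions of $E_I$ and $K_I$ depend only on $i=|I|$. We set
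\[
s=\dim S\ ,\quad q=\dim Q\ ,\quad b_i=\dim E_I/S\ ,\quad b=b_r\ ,\quad \nu_i=\dim K_I/S\ .
\]
For $j\in[c]$, let $\lambda_j$ be the number of Jordan blocks of $x_a|_S$ of size at least $j$. Since $x_a^cS=0$, we have $\lambda_1+\cdots+\lambda_c=s$. Finally, put
\[
\ell\coloneqq\lambda_c=\dim x_a^{c-1}S\ ,\qquad e_0\coloneqq e(\lambda_1,\ldots,\lambda_c,q)\leq t\ .
\]

The number $b$ vanishes if and only if all words of length $k$ vanish on $Z$. Our aim is to show that this happens for every large component. Note that $b_1$ is the rank of each $x_a$ on $Q$. If $b>0$, then
\begin{equation}\label{eq:b-range}
1\leq b_1\leq b\leq q-1\ ,
\end{equation}
where the last inequality holds because the tuple induced on $Q$ is nilpotent.

\begin{lemma}\label{lem:averaging}
For $0\leq i\leq r$ we have
\[
\nu_i\leq\frac{c(r-i)}{r}\,b\qquad\text{and}\qquad b-b_i\leq\frac{r-i}{r}\,b\ .
\]
Moreover,
\[
\sum_{i=1}^{r-1}\nu_i\leq\frac{c(r+1)}{k}\,b\qquad\text{and}\qquad\sum_{i=1}^{r-1}b_i\geq\frac r2(b+b_1)-b\ .
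\]
\end{lemma}

\begin{proof}
Fix $x\in Z^\circ$. Every word of length $c$ uses only letters from some $c$-element subset $J\subseteq[r]$. Hence the annihilators of the spaces $K_J/S$, for $|J|=c$, span $(E/S)^*$. Choose a basis $\phi_1,\ldots,\phi_b$ of $(E/S)^*$ such that each $\phi_m$ annihilates some $K_{J_m}/S$ with $|J_m|=c$. For $|I|=i$ we then have
\[
b-\nu_i\geq\#\{m: J_m\subseteq I\}\ .
\]
A uniformly random $i$-element subset contains $J_m$ with probability $\binom ic/\binom rc$. Averaging over $I$, we obtain
\[
\nu_i\leq b\,\Big(1-\tbinom ic\big/\tbinom rc\Big)\ .
\]
The factor in parentheses is at most $c(r-i)/r$ by the union bound. Its sum over $0\leq i<r$ equals $r-\binom r{c+1}/\binom rc=c(r+1)/k$. This proves both assertions on $\nu_i$.

For $a\notin I$, the difference $\dim E_{I\cup\{a\}}-\dim E_I$ does not increase when $I$ is enlarged. So the sequence $0=b_0,b_1,\ldots,b_r=b$ is concave. It follows that $b_i\geq ib/r$ and that $b_1+\cdots+b_r\geq r(b_1+b)/2$.
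\end{proof}

\subsection{Adding one matrix}

To $x\in Z^\circ$ we attach the flag
\[
\Phi(x)=(S_1\subseteq\cdots\subseteq S_c\subseteq E)\ .
\]
It varies in a flag variety of dimension at most $\min(t+qb,\,n^2/2)$. For $1\leq i<r$, define
\begin{align*}
A_i&\coloneqq q\nu_i-b_1\max(0,\ \ell-b,\ \ell-q+b_1)\ ,\\
B_i&\coloneqq b_1(q+b-b_1)-1-\ell b_i\ .
\end{align*}
In both expressions, the first term bounds what a new matrix gains by acting non-trivially on $Q$. The last term counts conditions imposed on it because the earlier matrices act non-trivially on $Q$.

\begin{proposition}\label{prop:step}
Assume that $b>0$. Fix $0\leq i<r$, a flag $\Phi$, and matrices $x_1,\ldots,x_i$. Let $P$ be the set of all $y$ such that $(x_1,\ldots,x_i,y)$ extends to a point of $Z^\circ$ with flag $\Phi$. Then
\[
\dim P\leq\begin{cases}e_0+qb&\text{if }i=0\ ,\\ e_0+\min(A_i,B_i)&\text{if }i\geq1\ .\end{cases}
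\]
\end{proposition}

\begin{proof}
We may assume that $P$ is non-empty. For $y\in P$, the restriction $y|_S$ lowers the flag $S_\bullet$, so it lies in the nilradical $\mathfrak n$ of a fixed Borel subalgebra of $\mathfrak{gl}(S)$. It also lies in a fixed nilpotent orbit $\mathcal O$, of dimension $s^2-\sum_j\lambda_j^2$. The intersection of a nilpotent orbit with $\mathfrak n$ has half the dimension of the orbit \cite[Theorem 3.3.7]{CG97}. Hence the restrictions $y|_S$ form a set of dimension at most $e(\lambda_1,\ldots,\lambda_c)=e_0-qs$.

Let $P'$ be a fiber of $y\mapsto y|_S$. The difference of any two elements of $P'$ lies in the vector space
\[
L=\big\{y\in\End(M): yS=0,\ yM\subseteq E,\ \ad(x_{a_1})\cdots\ad(x_{a_c})y=0\text{ for all }a_1,\ldots,a_c\in[i]\big\}\ .
\]
For $i=0$ we have $\dim L=q(s+b)$, as required. For $i\geq1$ we must show that $\dim P'\leq qs+A_i$ and that $\dim P'\leq qs+B_i$.

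\emph{The first bound.} Apply Lemma \ref{lem:flag} to $L$ and to a complete flag $M_\bullet$ which is lowered by $x_1,\ldots,x_i$ and satisfies $M_s=S$. Then $D_l=0$ for $l\leq s$. Let $l>s$, let $v\in M_l\setminus M_{l-1}$, and let $y\in L$ vanish on $M_{l-1}$. We have
\[
0=\big(\ad(x_{a_1})\cdots\ad(x_{a_c})y\big)v=x_{a_1}\cdots x_{a_c}yv\ .
\]
So $D_l$ is contained in $K_{[i]}$, which has dimension $s+\nu_i$.

We improve this estimate for $b_1$ values of $l$. Write $z=x_1$. The space $S+zM$ has $b_1$ jumps $l>s$. At such a jump we can choose $v$ of the form $zu$ with $u\in M$, because $S\subseteq M_{l-1}$. Then $z^ju\in M_{l-1}$ for $j\geq2$, and hence
\[
0=\big(\ad(z)^cy\big)u=z^cyu-c\,z^{c-1}yv\ .
\]
Together with $z^cD_l=0$, this shows that
\[
z^{c-1}D_l\subseteq z^cE\cap\ker z\ .
\]
The space on the right has dimension at most $b$, since $z^cS=0$. Its dimension is also at most the number of Jordan blocks of $z$ of size greater than $c$. That number is the dimension of the cokernel of $z$ on $M/\ker z^c$. As $M/\ker z^c$ is a quotient of $Q$, it is at most $q-b_1$. On the other hand, $z^{c-1}K_{[i]}$ contains $z^{c-1}S$, which has dimension $\ell$. Therefore $D_l$ has codimension at least $\ell-\min(b,q-b_1)$ in $K_{[i]}$. Summing over $l$ gives $\dim L\leq qs+A_i$.

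\emph{The second bound.} Each $y\in P'$ induces a linear map $Q\to E/S\subseteq Q$ which is nilpotent and has rank $b_1$. The maps $Q\to E/S$ of rank $b_1$ form an irreducible variety of dimension $b_1(q+b-b_1)$. This variety contains a non-zero projection, so its nilpotent elements form a proper closed subset. Two elements of $P'$ inducing the same map differ by an element of
\[
L'=\{y\in L: yM\subseteq S\}\subseteq\Hom(Q,S)\ .
\]
It therefore suffices to show that $\dim L'\leq qs-\ell b_i$.

For $0\leq a\leq i$, put $Q_a=x_1Q+\cdots+x_aQ$ and $L'_a=\{y\in L': yQ_a=0\}$. Then $\dim Q_a=b_a$, $L'_0=L'$, and $\dim L'_i\leq(q-b_i)s$. Fix $a\in[i]$, and write $z=x_a$ and $V=zQ$. Restriction to $V$ embeds $L'_{a-1}/L'_a$ into $\Hom(V,S)$. Apply Lemma \ref{lem:flag} to its image and to a complete flag $V_\bullet$ of $V$ lowered by $z$.

At the jumps of $V\cap Q_{a-1}$ we have $D_l=0$. There are $b_a-b_{a-1}$ other indices $l$. For each of them, write $v\in V_l\setminus V_{l-1}$ as $zu$ with $u\in Q$. If $y\in L'_{a-1}$ vanishes on $V_{l-1}$, then as above $c\,z^{c-1}yv=z^cyu$, and this is zero because $yu\in S$. Thus $D_l\subseteq\ker(z^{c-1}|_S)$, a space of dimension $s-\ell$. We conclude that
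\[
\dim L'\leq\sum_{a=1}^i(b_a-b_{a-1})(s-\ell)+(q-b_i)s=qs-\ell b_i\ .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lie}}

Suppose first that $Z$ is a component with $b=0$. Its general point lowers the flag $0\subseteq S_1\subseteq\cdots\subseteq S_c\subseteq M$, so $Z=Y_h$ for some $h$ of length $k$. By Lemma \ref{lem:Yh}, we have $\dim Y_h\leq(r+1)t$, with equality exactly for balanced $h$. Since all these $Y_h$ lie in $\cN_{r,c}(n)$, it remains to prove the following statement: if $r$ is large in terms of $c$, and $n\geq2k$, then every component with $b>0$ has dimension less than $(r+1)t$.

Suppose not. Then there is a sequence of triples $(r,n,Z)$ with
\[
r\to\infty\ ,\qquad n\geq2k\ ,\qquad b>0\ ,\qquad\dim Z\geq(r+1)t\ .
\]
After passing to a subsequence, either $n$ is constant or $n\to\infty$. All asymptotic notation refers to this sequence.

\emph{Step 1: two inequalities.} Let $m=\lfloor\sqrt r\rfloor$. By Theorem \ref{thm:identity}, the data $(x_1,\ldots,x_{r-m},\Phi(x))$, for $x\in Z^\circ$, form a set of dimension at most $(r-m)t+3cn^2$. We add the remaining matrices one at a time, using Proposition \ref{prop:step}. This gives
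\[
rt\leq\dim Z\leq(r-m)t+3cn^2+\sum_{i=r-m}^{r-1}\big(e_0+\min(A_i,B_i)\big)\ .
\]
Hence some $i\geq r-m$ satisfies $e_0+\min(A_i,B_i)\geq t-3cn^2/m$. For this $i$, Lemma \ref{lem:averaging} gives $\nu_i\leq cnm/r$ and $b-b_i\leq nm/r$. Set $\varepsilon=3c/m+cm/r$, which tends to zero. Using the definitions of $A_i$ and $B_i$, and the inequality $e_0\leq t$, we obtain
\begin{align}
(t-e_0)+b_1\max(0,\ \ell-b,\ \ell-q+b_1)&\leq\varepsilon n^2\ ,\label{eq:first}\\
\ell b-b_1(q+b-b_1)+1&\leq\varepsilon n^2\ .\label{eq:second}
\end{align}
Both summands on the left of \eqref{eq:first} are non-negative.

\emph{Step 2: the case of constant $n$.} The left-hand sides of \eqref{eq:first} and \eqref{eq:second} are integers, so eventually they are at most zero. Since $b_1\geq1$, this means that
\[
e_0=t\ ,\qquad\ell\leq b\ ,\qquad\ell+b_1\leq q\ ,\qquad\ell b<b_1(q+b-b_1)\ .
\]
The first relation says that $(\lambda_1,\ldots,\lambda_c,q)$ is balanced. As $n\geq2k$, it follows that $\ell\geq2$ and $q\leq\ell+1$. The third relation then forces $b_1=1$ and $q=\ell+1$. The second, together with \eqref{eq:b-range}, forces $b=\ell$. Now the fourth reads $\ell^2<2\ell$, a contradiction.

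\emph{Step 3: the case $n\to\infty$.} By \eqref{eq:first} we have $t-e_0=o(n^2)$. So \eqref{eq:variance} gives
\[
\ell=n/k+o(n)\ ,\qquad q=n/k+o(n)\ .
\]
Next, \eqref{eq:first} gives $b_1(b_1+\ell-q)\leq\varepsilon n^2$, whence $b_1=o(n)$. Then \eqref{eq:second} gives $\ell b\leq2nb_1+\varepsilon n^2$, whence $b=o(n)$.

We now use all the matrices. Put $\theta=b_1/b\in(0,1]$ and $\omega=rbn/k>0$. By Lemma \ref{lem:averaging} and the estimates just obtained,
\begin{align*}
\sum_{i=1}^{r-1}A_i&\leq\frac{c(r+1)}{k}\,qb-(r-1)b_1(\ell-b)=\omega\Big(\frac ck-\theta+o(1)\Big)\ ,\\
\sum_{i=1}^{r-1}B_i&\leq rb_1(q+b)-\ell\Big(\frac r2(b+b_1)-b\Big)=\omega\Big(\frac{\theta-1}{2}+o(1)\Big)\ .
\end{align*}
We have $\min(A_i,B_i)\leq(A_i+2B_i)/3$, and $\theta$ cancels in this combination. Thus
\[
\sum_{i=1}^{r-1}\min(A_i,B_i)\leq\omega\Big(-\frac1{3k}+o(1)\Big)\ .
\]
Finally, we choose the flag $\Phi$ first and then $x_1,\ldots,x_r$ in turn. Since $qb=o(\omega)$, Proposition \ref{prop:step} yields
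\[
\dim Z\leq(t+qb)+re_0+qb+\sum_{i=1}^{r-1}\min(A_i,B_i)\leq(r+1)t+\omega\Big(-\frac1{3k}+o(1)\Big)\ .
\]
This is eventually smaller than $(r+1)t$, a contradiction. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The exact formula for free nilpotent groups}\label{sec:groups}

In this section we deduce Theorem \ref{thm:C} from Theorem \ref{thm:lie}. We have to show that representations with non-scalar semisimplification move in smaller families.

\subsection{Reduction to nilpotent tuples}

The following description is classical, see \cite[\S6]{LM85}. The proof observes that a conjugation action is both semisimple and unipotent, as in \cite[Lemma 2.4]{BFGKNU26}.

\begin{lemma}\label{lem:decomposition}
Let $(g_1,\ldots,g_r)$ be a representation of $N_{r,c}$ on $M$. There is a decomposition $M=\bigoplus_jW_j\otimes\C^{n_j}$, with non-zero summands, such that
\[
g_a=\bigoplus_j z_{ja}\,w_{ja}\otimes\exp(x_{ja})\ .
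\]
Here $z_{ja}\in\C^*$, the matrices $w_{j1},\ldots,w_{jr}$ generate a finite subgroup of $\SL(W_j)$, and the tuple $(x_{j1},\ldots,x_{jr})$ lies in $\cN_{r,c}(n_j)$.
\end{lemma}

\begin{proof}
Let $H=R\ltimes U$ be the Zariski closure of the image, as in Lemma \ref{lem:closure}. It is nilpotent of class at most $c$. Every $u\in R$ is semisimple, because a positive power of $u$ lies in the torus $R^0$. The $c$-th iterate of the map $g\mapsto ugu^{-1}g^{-1}$ is constant on $H$. Differentiating at the identity, we find $(\Ad(u)-1)^c=0$ on $\Lie(H)$. Since $\Ad(u)$ is semisimple, it is trivial. Therefore $H=R\times U$, and $R^0$ is central in $H$.

Decompose $M$ into $R$-isotypic components $W_j\otimes\C^{n_j}$, with $W_j$ irreducible. The group $U$ acts on the second factors. By Schur's lemma $R^0$ acts on $W_j$ by scalars, so the image of $R$ in $\PGL(W_j)$ is finite, and so is its preimage in $\SL(W_j)$. Since $\Lie(U)$ has class at most $c$, the assertion follows.
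\end{proof}

We also need an elementary inequality for the function $\tau(m)\coloneqq t_k(m)+1$.

\begin{lemma}\label{lem:superadditive}
If $n\geq4$ is a sum of positive integers $n_j$, then
\[
\tau(n)-\sum_j\tau(n_j)\geq\frac1{30}\Big(n^2-\sum_jn_j^2\Big)\ .
\]
\end{lemma}

\begin{proof}
We have $t_k(m+1)-t_k(m)=m-\lfloor m/k\rfloor\geq cm/k$ and $t_k(m)\leq cm^2/2k$. Since $c/k\geq1/2$, it follows that
\[
\frac{\tau(m+1)}{m+1}-\frac{\tau(m)}m\geq\frac{m^2/4-1}{m(m+1)}\geq\frac1{10}\qquad\text{for }m\geq3\ .
\]
Also $\tau(1)=\tau(2)/2=1\leq\tau(3)/3$. Hence, for $1\leq m\leq n$,
\[
\frac{\tau(n)}n-\frac{\tau(m)}m\geq\frac{n-\max(m,3)}{10}\geq\frac{n-m}{30}\ .
\]
Take $m=n_j$, multiply by $n_j$, and sum over $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Put $C=8ck^2$, and let $r\geq\max(r_1(c),\,30(C+2))$ and $n\geq2k$. Define
\[
\varphi(m)\coloneqq r+\dim\cN_{r,c}(m)-m^2\ .
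\]
Theorem \ref{thm:lie} gives $\varphi(m)=(r+1)\tau(m)-1-m^2$ for $m\geq2k$. Using Theorem \ref{thm:identity} for $m<2k$, we see that
\begin{equation}\label{eq:phi}
\varphi(m)\leq(r+1)\tau(m)-m^2+C\qquad\text{for all }m\geq1\ .
\end{equation}

Let $X\subseteq\Hom(N_{r,c},\GL_n)$ be the closed subset on which the matrices $g_a-\frac1n\tr(g_a)$ form a nilpotent tuple. A unipotent algebraic group has the same nilpotency class as its Lie algebra. Hence $(z,x)\mapsto(z_a\exp x_a)_a$ is an isomorphism of varieties
\[
(\C^*)^r\times\cN_{r,c}(n)\xrightarrow{\ \simeq\ }X\ ,
\]
and it takes $(\C^*)^r\times Y_h$ to $X_h$. By Theorem \ref{thm:lie},
\[
\dim X=n^2+\varphi(n)=(r+1)t_k(n)+r\ ,
\]
and the components of $X$ of this dimension are the $X_h$ with $h$ balanced. They are distinct by Lemma \ref{lem:Yh}, and there are $\binom k\sigma$ of them. It remains to show that the complement of $X$ has smaller dimension.

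In Lemma \ref{lem:decomposition}, there are countably many possibilities for the numbers $n_j$ and the conjugacy classes of the tuples $(w_{ja})_a$. Fix one. The corresponding representations lie in the image of the morphism
\[
\GL_n\times\prod_j\big((\C^*)^r\times\cN_{r,c}(n_j)\big)\longrightarrow\GL_n^r\ ,
\]
in which the first factor acts by conjugation. This morphism is constant on the orbits of a free action of $\prod_j\GL_{n_j}$. Its image therefore has dimension at most $n^2+\sum_j\varphi(n_j)$.

For a representation outside $X$, all the $n_j$ are smaller than $n$. Append entries equal to $1$ until their sum is $n$. As $\varphi(1)=r-1\geq0$, this does not decrease $\sum_j\varphi(n_j)$. The resulting sequence has at most $n$ entries, and $\Delta\coloneqq n^2-\sum_jn_j^2\geq n$. By \eqref{eq:phi} and Lemma \ref{lem:superadditive},
\[
\varphi(n)-\sum_j\varphi(n_j)\geq\frac{r+1}{30}\,\Delta-\Delta-Cn-1\geq\Big(\frac{r+1}{30}-C-2\Big)\Delta>0\ .
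\]
So the complement of $X$ is covered by countably many constructible sets of dimension less than $\dim X$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Heisenberg group and complements}\label{sec:complements}

We finish by showing that the hypotheses of the main theorems cannot simply be dropped, and by relating our bounds to Schur's theorem.

\subsection{Small rank}

The group $N_{2,2}$ is the discrete Heisenberg group. Its representation varieties contain large families which lower a flag with five steps.

\begin{proposition}\label{prop:heisenberg}
If $n=26m$, then $\dim\Hom(N_{2,2},\GL_n)\geq\frac{27}{26}n^2+2$.
\end{proposition}

\begin{proof}
It suffices to show that $\dim\cN_{2,2}(n)\geq702m^2$. Fix a flag $F_\bullet$ of type $(3m,6m,8m,6m,3m)$, and let $\fu_j$ be the space of endomorphisms which lower it by at least $j$ steps. Then
\[
\dim\fu_1=261m^2\ ,\qquad\dim\fu_3=45m^2\ ,\qquad\dim\fu_4=9m^2\ .
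\]
Let $\Omega\subseteq\fu_1\times\fu_1$ be the open set of pairs $(x,y)$ for which all the maps $F_{j+1}/F_j\to(F_j/F_{j-1})^2$ are injective. As in Lemma \ref{lem:Yh}, such a pair determines the flag.

For $(x,y)\in\Omega$, consider the linear map
\[
\partial\colon\fu_3\oplus\fu_3\to\fu_4=\Hom(M/F_4,F_1)\ ,\qquad(\alpha,\beta)\mapsto[y,\alpha]-[x,\beta]\ .
\]
For $\alpha,\beta\in\Hom(M/F_3,F_1)$ its value is $\beta x-\alpha y$. Since $M/F_4\to(F_4/F_3)^2$ is injective, $\partial$ is surjective. The kernels of $\partial$ thus form a vector bundle of rank $81m^2$ on $\Omega$. By the Jacobi identity, $\big([x,[x,y]],[y,[x,y]]\big)$ is a section of this bundle. Its zero locus is $\Omega\cap\cN_{2,2}(n)$.

This locus is non-empty. Indeed, the algebras $\C[x,y]/(x^3,y^3)$ and $\C[x,y]/(x^2,y^4)$ have Hilbert functions $(1,2,3,2,1)$ and $(1,2,2,2,1)$, and their socles lie in degree $4$. The direct sum of $2m$ copies of the first and $m$ copies of the second gives a commuting pair in $\Omega$. The zero locus therefore has dimension at least $(2\cdot261-81)m^2$. Letting the flag vary adds $261m^2$, for a total of $702m^2$.
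\end{proof}

We do not know whether $27/26$ is the correct leading coefficient.

\begin{remark}
Small values of $n$ must also be excluded from Theorem \ref{thm:C}. For $c=1$ and $n=3$, the simultaneously diagonalizable tuples form a set of dimension $3r+6$, while the formula gives $3r+2$.
\end{remark}

\subsection{Groups that are not relatively free}

The upper bound of Theorem \ref{thm:A} holds for every $r$-generated group in $\cV$, but the lower bound need not.

\begin{example}
Let $\Gamma$ be the group of integral unitriangular matrices of size $r+1$, or the integral Heisenberg group of Hirsch length $r+1$ with $r$ even. In both cases $\Gamma$ maps onto $\Z^r$, and its $r$ standard generators split into two families, each consisting of commuting elements. Applying Theorem \ref{thm:A} to the abelianization and to each family, we get
\[
r\lfloor n^2/4\rfloor\leq\dim\Hom(\Gamma,\GL_n)\leq r\lfloor n^2/4\rfloor+rn+8n^2\ .
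\]
So these non-abelian groups have the same main term as $\Z^r$.
\end{example}

\subsection{Linear spaces of matrices}

Fixing $n$ and letting $r$ grow turns our estimates into bounds of Schur type.

\begin{corollary}\label{cor:schur}
Let $L$ be a vector space of strictly upper triangular $n\times n$ matrices on which a non-zero multilinear polynomial $f$ of degree $k$ vanishes identically. Then $\dim L\leq t_k(n)$. Similarly, a closed subgroup $H\subseteq\GL_n$ which belongs to a variety of depth $k$ has dimension at most $t_k(n)+n$.
\end{corollary}

\begin{proof}
We have $L^r\subseteq\cN_r^f(n)$, and $H^r\subseteq\Hom(F_r(\cV),\GL_n)$ if $H$ belongs to $\cV$. Divide the bounds of Theorems \ref{thm:identity} and \ref{thm:A} by $r$, and let $r\to\infty$.
\end{proof}

For $f=[T_1,T_2]$, the first assertion is Schur's bound \cite{Sch05}. Tur\'an numbers already appear in this context in the work of Szigeti, van den Berg, van Wyk and Ziembowski \cite{SBWZ19}, who proved that an associative subalgebra of $\End(M)$ which is Lie nilpotent of class $c$ has dimension at most $t_{c+1}(n)+1$.

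\end{document}
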